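\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\e}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{The level of stable rationality of four-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemire proved that in characteristic zero a stably rational torus of dimension 4
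is rational unless its splitting group lies in one of ten conjugacy classes.
We prove a statement with no excepted class, over an arbitrary field. If $T$ is
a stably rational torus of dimension 4, then $T\times\A^2$ is rational when the
splitting group is solvable, and $T\times\A^6$ is rational in every case.
The lattice identities previously available for the exceptional tori lead to 13
extra variables in the solvable case and to 22 for the norm one torus of an $A_5$
quintic. Our birational maps are equivariant, so they also linearise the
corresponding monomial actions with the same numbers of extra variables. For five
classes we do not decide whether $T$ itself is rational.
\end{abstract}

\maketitle

\section{Introduction}

A variety $X$ over a field $k$ is \emph{stably rational} if $X\times\A^r$ is
$k$-rational for some $r\ge0$. The least such $r$ is its \emph{level of stable
rationality}, which we denote by $\ell(X)$. Thus $\ell(X)=0$ means that $X$ is
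rational. The first varieties of positive level were the Ch\^atelet surfaces of
Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer~\cite{BCTSSD85}. They
obtained $\ell\le3$, and Shepherd-Barron~\cite{SB04} lowered this to $\ell\le2$.
See~\cite[Section 4]{TZ26} for a recent discussion.

A $k$-torus $T$ of dimension $n$ has a minimal splitting field $L$. The group
$G=\Gal(L/k)$, called the \emph{splitting group}, acts faithfully on the character
lattice and so defines a conjugacy class of finite subgroups of $\GL_n(\Z)$. This
class determines whether $T$ is stably rational~\cite{EM73,CTS77}. Stably rational
tori of dimension at most 3 are rational, by Voskresenskii~\cite{Vos67} and
Kunyavskii~\cite{Kun90}. In dimension 4, Hoshi and Yamasaki~\cite{HY17} showed
that 487 of the 710 classes give stably rational tori. Lemire~\cite{Lem15} proved
rationality for 477 of them in characteristic zero.

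The ten classes that she left form two families, which we name by their GAP IDs.
Eight are subgroups of the group $[4,25,8,5]\cong S_4\times C_2$. For these, the
resolution at the end of~\cite[Section 6]{Lem15} gives $\ell(T)\le13$. The other
two are $[4,31,3,2]\cong A_5$ and $[4,31,6,2]\cong A_5\times C_2$. The first
belongs to the norm one torus of a quintic extension with group $A_5$. For it, the
isomorphism computed in~\cite{HY23} uses permutation lattices of rank 22. The
rationality of the last two classes is still listed as unknown in~\cite{Lem26}.

Our main result covers all 487 classes.

\begin{theorem}\label{th:main}
Let $k$ be any field, and let $T$ be a stably rational $k$-torus of dimension $4$
with splitting group $G$.
\begin{enumerate}
\item If $G$ is solvable, then $T\times\A^2$ is $k$-rational.
\item For every $G$, the variety $T\times\A^6$ is $k$-rational.
\end{enumerate}
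\end{theorem}

Part (1) applies to all but two classes, and to every stably rational torus of
dimension 4 over a local field. The proof shows along the way that no extra
variable is needed outside five classes. Their groups are isomorphic to $S_4$
(two classes), $S_4\times C_2$, $A_5$ and $A_5\times C_2$, and the substance of the
theorem lies in these five. We have not been able to prove or disprove that their
tori are rational, and we claim no positive lower bound for $\ell(T)$.

Theorem~\ref{th:main} is deduced from the following statement about fields with a
group action. Here $K(M)$ is the fraction field of the group algebra $K[M]$.

\begin{theorem}\label{th:equiv}
Let $G$ be a subgroup of $[4,25,8,5]$ or of $[4,31,6,2]$, and let $M$ be its
lattice of rank $4$. There are a $G$-lattice $Q$ and a sign permutation
$G$-lattice $N$ such that
$$K(M\oplus Q)\cong K(N)$$
as $G$-fields over $K$, for every field $K$ on which $G$ acts, possibly trivially.
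In the first case $Q$ has rank $2$. In the second case $Q$ is a sign permutation
lattice of rank $6$.
\end{theorem}

For $[4,25,8,5]$ we start from the conic bundle found
in~\cite[Section 6]{Lem15}. Its equation has the shape $u^2-dv^2=N_{E/k}(f)$ (in
characteristic not 2), where $E$ is a cubic algebra of discriminant $d$. The same
coincidence between a quadratic and a cubic algebra drives the constructions
of~\cite{BCTSSD85,SB04}, and we borrow from them the idea of exploiting it. Here it
leads to an explicit change of variables. An earlier equivariant result with two
extra variables is that $G_2\times\Gm^2$ is a Cayley group~\cite{LPR06}.

For $[4,31,6,2]$ we resolve the character lattice by sign permutation lattices in
place of permutation lattices. The resolution comes from the complete graph on five
vertices. It splits generically because its class is killed by both 2 and 5. The
use of Hilbert's Theorem 90 for such splittings goes back to~\cite{EM73,Len74}.
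Coprime orders of extensions are also used in~\cite{Flo,FHY26}.

Section 2 fixes notation and states the classification that we use. Section 3
collects some rational tori over an arbitrary field and proves the splitting lemma.
Sections 4 and 5 prove Theorem~\ref{th:equiv} for the two families. Section 6
deduces Theorem~\ref{th:main}, and shows that the sign permutation lattices used
have the least possible rank.

\section{Preliminaries}

\subsection{Lattice terminology}
Let $G$ be a finite group. A $G$-lattice is a \emph{sign permutation lattice} if it
has a basis that $G$ permutes up to sign. Equivalently, it is a direct sum of
lattices $\Ind_H^G\Z_\chi$, where $\chi:H\to\{\pm1\}$ is a character of a subgroup
and $\Z_\chi$ is the associated lattice of rank 1. We write $M\otimes\chi$ for
$M\otimes\Z_\chi$. The class of sign permutation lattices is closed under duality,
restriction and tensoring with a character.

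For a finite $G$-set $Y$, let $I_Y$ be the kernel of the augmentation
$\Z[Y]\to\Z$, and let $J_Y=I_Y^*$. When $Y=\{1,\dots,n\}$ we write $I_n$ and $J_n$.
A sublattice is \emph{pure} if the quotient by it is torsion-free.

\subsection{Lattices and tori}
The monomial of $K[M]$ attached to $m\in M$ is written $X^m$. If $G$ acts on $K$,
it acts on $K(M)$ by $g(cX^m)=g(c)X^{gm}$. If $L/k$ is Galois with group $G$, the
torus $T_M$ with character lattice $M$ has function field $L(M)^G$. Direct sums of
lattices give products of tori, and induction gives Weil restriction. In any
characteristic, $T_M$ is stably rational exactly when $M$ is
\emph{quasi-permutation}~\cite{EM73,CTS77}. This means that there is an exact
sequence $0\to M\to P\to P'\to0$ with $P$ and $P'$ permutation lattices.

\subsection{The classification in rank 4}
The following statement concerns only lattices. Its proof in the cited papers uses
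GAP. Nothing else below depends on a computer calculation.

\begin{theorem}[{\cite{HY17}, \cite[Section 4]{Lem15}}]\label{th:class}
Let $G\le\GL_4(\Z)$ be a finite group whose lattice $M$ is quasi-permutation. Up to
conjugacy, one of the following holds.
\begin{enumerate}
\item $G$ is a subgroup of one of the following eight groups.
\begin{itemize}
\item $[4,32,21,1]$, whose lattice is a sign permutation lattice.
\item $[4,31,7,1]$, whose lattice is $I_5\otimes\chi$.
\item $[4,20,22,1]$ and $[4,30,13,1]$, whose lattices are direct sums of two
subgroups of rank $2$ that the group preserves or interchanges.
\item $[4,25,9,2]$ and $[4,13,6,4]$, whose lattices are direct sums of a lattice of
rank $1$ with, respectively, $I_4$ and a lattice $M'$ of rank $3$ that maps onto
the trivial lattice $\Z$.
\item $[4,25,7,5]$ and $[4,24,3,4]$, whose lattices map onto $\Z$ with kernel,
respectively, a sign permutation lattice and $I_4$.
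\end{itemize}
\item $G$ is a subgroup of $[4,25,8,5]$.
\item $(G,M)$ is $(A_5,J_5)$ or $(A_5\times C_2,J_5\otimes\chi)$, where $\chi$ is
the character with kernel $A_5$. These are $[4,31,3,2]$ and $[4,31,6,2]$.
\end{enumerate}
\end{theorem}

\section{Rational tori and sign permutation resolutions}

The first proposition is known. Part (3) is a case of a theorem of
Klyachko~\cite{Kly88}, and our argument is in the spirit of~\cite{Flo}. Part (4) is
due to Voskresenskii~\cite{Vos67}. We give proofs to make clear that no hypothesis
on $k$ is needed.

\begin{prop}\label{prop:known}
Let $L/k$ be Galois with group $G$, and let $M$ be a $G$-lattice. Then $T_M$ is
$k$-rational in each of the following cases.
\begin{enumerate}
\item $M$ is a sign permutation lattice.
\item $M=I_Y$.
\item $M=I_Y\otimes\chi$ with $|Y|\in\{3,5\}$.
\item $M$ has rank $2$.
\item There is an exact sequence $0\to M'\to M\to\Z\to0$ with $T_{M'}$ rational.
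\end{enumerate}
\end{prop}

\begin{proof}
(1) A torus of dimension 1 is an open subset of a conic with a rational point. The
torus $T_M$ is a product of Weil restrictions of such tori.

(2) The torus is open in the projective space of the \'etale algebra attached
to $Y$.

(3) If $Y$ has a fixed point, then $I_Y$ is a permutation lattice and (1) applies.
Otherwise the orbits in $Y$ have distinct sizes. The primitive element theorem then
gives distinct elements $\theta_y\in L$, $y\in Y$, with $g\theta_y=\theta_{gy}$.

Write $|Y|=2m+1$. Let $A$ and $B$ be polynomials of degree $m$ with indeterminate
coefficients. Let $g$ fix these coefficients if $\chi(g)=1$, and interchange $A$
and $B$ if $\chi(g)=-1$. The elements $t_y=A(\theta_y)/B(\theta_y)$ satisfy
$gt_y=t_{gy}^{\chi(g)}$. Suppose that $A',B'$ have degree at most $m$ and solve the
linear system $A'(\theta_y)=t_yB'(\theta_y)$. Then $AB'-A'B$ has $2m+1$ roots, so
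it vanishes. As $A$ and $B$ are coprime, $(A',B')$ is proportional to $(A,B)$. By
Cramer's rule, the $t_y$ therefore generate the function field of the space
$\PP^{2m+1}_L$ of pairs $(A:B)$. Taking invariants under the scaling of $A$
identifies $L(I_Y\otimes\chi)$ with $L(\PP^m\times\PP^m)$. So $T_M$ is birational
to $R_{D/k}(\PP^m)$, where $D$ is the quadratic \'etale algebra of $\chi$.

(4) By the classification of the maximal finite subgroups of $\GL_2(\Z)$, the
lattice $M$ is a sign permutation lattice or has the form $I_3\otimes\chi$.

(5) The map $T_M\to T_{M'}$ is a $\Gm$-torsor, so it is generically trivial.
\end{proof}

\begin{lemma}\label{lem:split}
Let $0\to M\to N\to Q\to0$ be an exact sequence of $G$-lattices. Assume that $Q$ is
a sign permutation lattice and that the class of the sequence in $\Ext^1_G(Q,M)$
has odd order. Let $G$ act on a field $K$ in such a way that the action on $K(M)$
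is faithful. Then $K(N)\cong K(M\oplus Q)$ as $G$-fields over $K(M)$.
\end{lemma}

\begin{proof}
Put $F=K(M)$. Let $U\le K(N)^\times$ be generated by $F^\times$ and the monomials
$X^n$, $n\in N$. The exact sequence of $G$-modules
\begin{equation}\label{eq:units}
1\to F^\times\to U\to Q\to0
\end{equation}
is the pushout of the given one along $M\to F^\times$. Its class in
$\Ext^1_G(Q,F^\times)$ thus has odd order.

Write $Q=\bigoplus_j\Ind_{H_j}^G\Z_{\chi_j}$. By Shapiro's Lemma,
$$\Ext^1_G(Q,F^\times)\cong\bigoplus_jH^1(H_j,F^\times\otimes\chi_j).$$
The group $\ker\chi_j$ acts faithfully on $F$, so $H^1(\ker\chi_j,F^\times)=0$ by
Hilbert's Theorem 90. Since $[H_j:\ker\chi_j]\le2$, restriction and corestriction
show that each summand is killed by 2. Hence \eqref{eq:units} has an equivariant
section $s:Q\to U$.

Let $q_1,\dots,q_r$ be a basis of $Q$, with lifts $n_i\in N$. Then
$s(q_i)\in F^\times X^{n_i}$. So the $s(q_i)$ are algebraically independent over
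$F$ and generate $K(N)$ over $F$. The required isomorphism sends $X^q$ to $s(q)$.
\end{proof}

\section{The tori corresponding to $[4,25,8,5]$}

\subsection{The lattice}
Let $W$ be the group $[4,25,8,5]$ and let $M$ be its lattice. The generators of $W$
listed in~\cite[Section 6]{Lem15} send the basis $(\e_1,\e_2,\e_3,\e_4)$ to
\begin{align*}
g_1&:\ (-\e_1,\,-\e_2,\,-\e_4,\,-\e_3), &
g_2&:\ (\e_1+\e_3,\,\e_3,\,\e_4,\,-\e_2),\\
g_3&:\ (\e_1-\e_2+\e_3,\,-\e_2,\,-\e_3,\,\e_4), &
g_4&:\ (\e_1+\e_3+\e_4,\,\e_2,\,-\e_3,\,-\e_4).
\end{align*}
Put $x_1=-\e_2$, $x_2=\e_3$, $x_3=\e_4$ and $x_0=2\e_1+x_1+x_2+x_3$. The images of
$(x_0,x_1,x_2,x_3)$ are then
\begin{align*}
g_1&:\ (-x_0,-x_1,-x_3,-x_2), & g_2&:\ (x_0,-x_2,x_3,x_1),\\
g_3&:\ (x_0,-x_1,-x_2,x_3), & g_4&:\ (x_0,x_1,-x_2,-x_3).
\end{align*}
This gives the following description.

\begin{notation}
The group $W=C_2^3\rtimes S_3$ consists of all signed permutations of
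$x_1,x_2,x_3$. Let $\bar g\in S_3$ be the permutation underlying $g\in W$, and let
$\varepsilon(g)$ be the sign of $\bar g$. Then $gx_0=\varepsilon(g)x_0$, and
$$M=\Z x_1+\Z x_2+\Z x_3+\Z\,\tfrac12(x_0+x_1+x_2+x_3).$$
The indices $1,2,3$ are read modulo 3.
\end{notation}

Let $G\le W$ act on a field $K$. Set
$$t_i=X^{x_i},\qquad F=K(t_1,t_2,t_3),\qquad f_i=(1+t_i)(1+t_i^{-1}),\qquad
f=f_1f_2f_3.$$
We have $g(f_i)=f_{\bar g(i)}$, so $f$ is invariant. As in~\cite{Lem15}, consider
$$w=\sum X^{(x_0\pm x_1\pm x_2\pm x_3)/2}=X^{\e_1}(1+t_1)(1+t_2)(1+t_3),$$
the sum being over the eight choices of signs. Then $K(M)=F(w)$. An element $g$
with $\varepsilon(g)=1$ permutes the eight exponents. An element with
$\varepsilon(g)=-1$ sends them to their negatives. Therefore
\begin{equation}\label{eq:w}
g(w)=\begin{cases}w&\text{if }\varepsilon(g)=1,\\
f/w&\text{if }\varepsilon(g)=-1.\end{cases}
\end{equation}

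\subsection{Two extra variables}
Take new vectors $y_1,y_2,y_3$ with $gy_i=\varepsilon(g)y_{\bar g(i)}$. In the
$\Q$-vector space with basis $x_1,x_2,x_3,y_1,y_2,y_3$, let $N$ be the lattice with
basis
$$p_i=\tfrac12(y_i+x_i),\qquad q_i=\tfrac12(y_i-x_i),\qquad i=1,2,3.$$
For $j=\bar g(i)$, the element $g$ sends the set $\{p_i,q_i\}$ to
$\{\varepsilon(g)p_j,\varepsilon(g)q_j\}$. So $N$ is a sign permutation lattice of
rank 6. Let $Q=I_3\otimes\varepsilon$, on which $W$ acts through $S_3$.

\begin{prop}\label{prop:two}
There is an isomorphism of $G$-fields $K(M\oplus Q)\cong K(N)$ over $K$.
\end{prop}

\begin{proof}
Since $x_i=p_i-q_i$, the field $F$ is a $G$-subfield of $K(N)$. Put
$$u_i=X^{p_i}+X^{q_i}=X^{q_i}(1+t_i),\qquad v_i=u_if_{i+1}.$$
The $x_i$ and $q_i$ form a basis of $N$. Hence $K(N)=F(v_1,v_2,v_3)$, and the $v_i$
are algebraically independent over $F$.

Let $g\in G$ and $j=\bar g(i)$. If $\bar g$ is even, then $g(u_i)=u_j$ and
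$\bar g(i+1)=j+1$. If $\bar g$ is odd, then
$$g(u_i)=X^{-p_j}+X^{-q_j}=f_j/u_j\qquad\text{and}\qquad\bar g(i+1)=j-1,$$
so that $g(v_i)=f_jf_{j-1}/u_j=f/v_j$. Thus
\begin{equation}\label{eq:v}
g(v_i)=\begin{cases}v_{\bar g(i)}&\text{if }\varepsilon(g)=1,\\
f/v_{\bar g(i)}&\text{if }\varepsilon(g)=-1.\end{cases}
\end{equation}

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the
$v_i$, and define
$$w'=\frac{\sigma_2}{\sigma_1}=\frac{v_1v_2+v_2v_3+v_3v_1}{v_1+v_2+v_3}.$$
If $\varepsilon(g)=1$, then $g$ fixes $w'$. If $\varepsilon(g)=-1$, then
\eqref{eq:v} gives $g(\sigma_1)=f\sigma_2/\sigma_3$ and
$g(\sigma_2)=f^2\sigma_1/\sigma_3$, whence $g(w')=f/w'$. So $w'$ obeys the same
rule \eqref{eq:w} as $w$. Formula \eqref{eq:v} also gives
$$g(v_i/v_l)=\bigl(v_{\bar g(i)}/v_{\bar g(l)}\bigr)^{\varepsilon(g)}.$$
The ratios $v_i/v_l$ therefore generate a $G$-stable subgroup of $K(N)^\times$
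isomorphic to $Q$.

Finally, put $a=v_2/v_1$ and $b=v_3/v_1$. Then
$$w'=v_1\,\frac{a+b+ab}{1+a+b}.$$
Hence $K(N)=F(w',a,b)$, and these three generators are algebraically independent
over $F$. The $F$-isomorphism from $K(M\oplus Q)=F(w)(Q)$ to $K(N)$ that sends $w$
to $w'$ and identifies $Q$ with the group of ratios is $G$-equivariant.
\end{proof}

\subsection{The smaller subgroups}
The same coordinates show which subgroups can need the extra variables. Let
$V\le C_2^3$ be the group of sign changes in an even number of coordinates. Exactly
three subgroups of $W$ contain $V$ and map onto $S_3$. They are $W$ itself and two
subgroups of index 2, both isomorphic to $S_4$.

\begin{lemma}\label{lem:small}
Let $G\le W$ be different from these three groups, and let $L/k$ be Galois with
group $G$. Then $T_M$ is $k$-rational.
\end{lemma}

\begin{proof}
Take $K=L$, and let $\bar G$ be the image of $G$ in $S_3$.

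If $\bar G\le A_3$, then $w$ is invariant and $L(M)^G=F^G(w)$. This is rational by
Proposition~\ref{prop:known}(1).

If $|\bar G|=2$, we may assume that $\bar G=\langle(23)\rangle$. By \eqref{eq:w},
the element $u=w/f_2$ is sent to $u$ or to $f_1/u$ according as $\varepsilon(g)$ is
$1$ or $-1$. This is also the rule for $u_1$. So $L(M)\cong F(u_1)=L(N')$, where
$N'\subset N$ has the sign permutation basis $p_1,q_1,x_2,x_3$. Again
Proposition~\ref{prop:known}(1) applies.

Let $\bar G=S_3$. Then $G\cap C_2^3$ is an $S_3$-submodule not containing $V$, so
it lies in the centre of $W$. It follows that $G$ has a normal subgroup of order 3.
After conjugation, $G$ lies in the normaliser $\{\pm1\}\times S_3$ of the cyclic
permutations. Let $\chi$ be the projection to $\{\pm1\}$. The twisted action
$m\mapsto\chi(g)gm$ permutes the set
$$Y=\bigl\{x_1,\ x_2,\ x_3,\ \tfrac12(x_1+x_2+x_3+x_0),\
\tfrac12(x_1+x_2+x_3-x_0)\bigr\}.$$
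The differences of elements of $Y$ include $x_0$, the $x_i-x_j$ and
$\frac12(x_0-x_1+x_2+x_3)$, and these generate $M$. Comparing ranks gives
$M\cong I_Y\otimes\chi$, and Proposition~\ref{prop:known}(3) applies.
\end{proof}

\section{The tori corresponding to $[4,31,6,2]$}

Let $P=\bigoplus_{i=1}^5\Z\e_i$ be the natural permutation lattice of $A_5$. Then
$C=\bigwedge^2P$ is a sign permutation lattice of rank 10. We regard
$\e_i\wedge\e_j$ as the edge from $i$ to $j$ in the complete graph on five
vertices. The boundary map $\partial(\e_i\wedge\e_j)=\e_j-\e_i$ gives an exact
sequence
\begin{equation}\label{eq:graph}
0\to Z\to C\xrightarrow{\ \partial\ }I_5\to0,
\end{equation}
where $Z$ is the cycle lattice of the graph. It has rank 6.

\begin{lemma}\label{lem:five}
The class of \eqref{eq:graph} is killed by $5$.
\end{lemma}

\begin{proof}
Let $s=\e_1+\dots+\e_5$. The map $I_5\to C$, $x\mapsto s\wedge x$, is equivariant,
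and $\partial(s\wedge x)=5x$ for $x\in I_5$.
\end{proof}

\begin{lemma}\label{lem:pent}
The $A_5$-lattice $Z$ is a sign permutation lattice.
\end{lemma}

\begin{proof}
A 5-cycle $c$ defines a pentagon $z_c=\sum_i\e_i\wedge\e_{c(i)}\in Z$. We have
$gz_c=z_{gcg^{-1}}$ and $z_{c^{-1}}=-z_c$. The $A_5$-conjugacy class of $(12345)$
consists of the twelve cycles $(i_1i_2i_3i_45)$ for which $i_1i_2i_3i_4$ is an even
arrangement of $1234$. Reversing four letters is an even permutation, so this class
is a union of six pairs $\{c,c^{-1}\}$. If we pick one cycle from each pair, we get
six pentagons that $A_5$ permutes up to sign. It remains to see that they form a
basis of $Z$.

The edges at the vertex 5 form a spanning tree. So the coefficients of the other
six edges give an isomorphism of groups $Z\cong\Z^6$. In these coordinates the six
pentagons are as follows.
$$
\begin{array}{c|c|rrrrrr}
 & c & 12&13&14&23&24&34\\ \hline
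r_1&(12345)& 1& 0& 0& 1& 0& 1\\
r_2&(13425)& 0& 1& 0& 0&-1& 1\\
r_3&(14235)& 0& 0& 1& 1&-1& 0\\
r_4&(21435)&-1& 0& 1& 0& 0&-1\\
r_5&(23145)& 0&-1& 1& 1& 0& 0\\
r_6&(31245)& 1&-1& 0& 0& 1& 0
\end{array}
$$
The combinations $r_1-r_2-r_6$, $r_1-r_3+r_4$ and $r_2-r_3+r_5$ are the fourth,
fifth and sixth unit vectors. Together with $r_1,r_2,r_3$ they generate $\Z^6$.
\end{proof}

Now let $A_5\times C_2$ act on these lattices through $A_5$, and let $\chi$ be the
character with kernel $A_5$. Put
$$M=J_5\otimes\chi,\qquad N=C^*\otimes\chi,\qquad Q=Z^*\otimes\chi.$$
By Lemma~\ref{lem:pent}, both $N$ and $Q$ are sign permutation lattices. Their
ranks are 10 and 6.

\begin{prop}\label{prop:six}
Let $G\le A_5\times C_2$ act on a field $K$. Then $K(M\oplus Q)\cong K(N)$ as
$G$-fields over $K$.
\end{prop}

\begin{proof}
Dualise \eqref{eq:graph} and tensor with $\chi$. The result is an exact sequence
$$0\to M\to N\to Q\to0,$$
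whose class is killed by 5 by Lemma~\ref{lem:five}. The group $G$ acts faithfully
on $M$, and hence on $K(M)$. Now apply Lemma~\ref{lem:split}.
\end{proof}

Propositions~\ref{prop:two} and~\ref{prop:six} together prove
Theorem~\ref{th:equiv}.

\section{Stably rational tori of dimension 4}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $L$ be the minimal splitting field of $T$ and let $M$ be its character lattice.
Since $M$ is quasi-permutation, one of the cases of Theorem~\ref{th:class} holds.

In case (1), $T$ is rational. Indeed, if $G$ interchanges two summands of rank 2,
then $T$ is the Weil restriction of a torus of dimension 2. In all the other
subcases $T$ is a product of tori covered by Proposition~\ref{prop:known}.

In cases (2) and (3), apply Theorem~\ref{th:equiv} with $K=L$ and take
$G$-invariants. This shows that $T\times T_Q$ is $k$-birational to $T_N$. Both
$T_N$ and $T_Q$ are rational, by parts (1) and (4) of
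Proposition~\ref{prop:known}. Hence $T\times\A^r$ is rational, where $r$ is the
rank of $Q$. We have $r=2$ in case (2) and $r=6$ in case (3). The groups in case
(3) are not solvable, so both assertions follow.
\end{proof}

Combined with Lemma~\ref{lem:small}, this proof also shows that $\ell(T)=0$ outside
the five classes named in the introduction. The bounds do not grow when we take
products.

\begin{cor}
Let $T$ be a product of any number of stably rational $k$-tori of dimension $4$.
Then $\ell(T)\le6$. If $T$ is split by a solvable extension, then $\ell(T)\le2$.
\end{cor}

\begin{proof}
Let $r$ be 6 or 2 respectively. For each factor $T_i$, the variety $T_i\times\A^r$
is birational to $\A^4\times\A^r$. So in $T\times\A^r$ the factors can be replaced
by $\A^4$ one after another.
\end{proof}

\begin{cor}
Let $k$ have characteristic different from $2$. Let $G$, $M$ and $Q$ be as in
Theorem~\ref{th:equiv}, and let $r\in\{2,6\}$ be the rank of $Q$. Let $G$ act on
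$k(M)(z_1,\dots,z_r)$ fixing $k$ and the variables $z_i$. Then this action is
birationally equivalent to a linear representation of $G$.
\end{cor}

\begin{proof}
The extension $k(M)/k(M)^G$ is Galois with group $G$. By
Proposition~\ref{prop:known}, $k(M)(Q)^G$ is rational over $k(M)^G$. Hence
$k(M\oplus Q)=k(M)(z_1,\dots,z_r)$ for suitable invariants $z_i$.
Theorem~\ref{th:equiv} with $K=k$ identifies this $G$-field with $k(N)$. As $n$
runs over a sign permutation basis of $N$, the elements $(1-X^n)/(1+X^n)$ generate
$k(N)$, and $G$ permutes them up to sign.
\end{proof}

In both constructions $M$ is a pure sublattice of the sign permutation lattice $N$.
We end by showing that no smaller sign permutation lattice has this property.

\begin{prop}\label{prop:min}
Let $G$ be one of the five groups and let $M$ be its lattice. The least rank of a
sign permutation $G$-lattice containing $M$ as a pure sublattice is $6$ if $G$ is
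solvable, and $10$ otherwise.
\end{prop}

\begin{proof}
Rank 10 is attained in the proof of Proposition~\ref{prop:six}. In the notation of
Section 4, the map that fixes $x_1,x_2,x_3$ and sends $x_0$ to $y_1+y_2+y_3$ embeds
$M$ in $N$. Its image is spanned by $x_1,x_2,x_3$ and $p_1+p_2+p_3$, so it is pure.
Thus rank 6 is attained.

Conversely, a pure embedding $M\to N'$ into a sign permutation lattice dualises to
a surjection $N'^*\to M^*$. So $M^*$ is generated by the images $n$ of the vectors
of a sign permutation basis. For any subgroup $H\le G$, each such $n$ is fixed up
to sign by a subgroup of $H$ whose index is at most the rank of $N'$.

Let $G$ be solvable, and suppose that $N'$ has rank at most 5. Take for $H$ the
commutator subgroup $V\rtimes C_3\cong A_4$ of $W$. In the coordinates
$n_i=n(x_i)$ we have
$$M^*=\{(n_0,n_1,n_2,n_3)\in\Z^4:\ n_0+n_1+n_2+n_3\text{ is even}\}.$$
A subgroup of $H$ of index at most 5 contains $V$ or has order 3. If $V$ fixes $n$
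up to sign, then $n$ has at most one nonzero coordinate, and that coordinate is
even. If a subgroup of order 3 does so, then $|n_1|=|n_2|=|n_3|$. In either case
$n_1\equiv n_2\equiv n_3\pmod2$. Such vectors cannot generate $(0,1,1,0)$, a
contradiction.

Let $G$ be non-solvable, and suppose that $N'$ has rank at most 9. Take $H=A_5$, so
that $M^*=I_5$. A subgroup of index at most 9 contains a 5-cycle or is the
stabiliser $A_4$ of a letter. In the first case $n=0$. In the second case $n$ is
fixed, because $A_4$ has no subgroup of index 2. It is then a multiple of a
permutation of $(4,-1,-1,-1,-1)$. In either case the coordinates of $n$ are
congruent modulo 5. Such vectors cannot generate $\e_1-\e_2$, a contradiction.
\end{proof}

\begin{remark}
Proposition~\ref{prop:min} is a statement about lattices, and it gives no lower
bound for $\ell(T)$. For the five classes, the exact level is left undetermined
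within the ranges $0\le\ell(T)\le2$ and $0\le\ell(T)\le6$.
\end{remark}

\end{document}
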